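\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lra}{\longrightarrow}

\title{Crossing numbers and genera of stick knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot built from $N$ straight sticks has a diagram in which any two sticks cross at most once. Hence its crossing number is at most $N^2/2$, and its genus and unknotting number are at most $N^2/4$. Since Negami's work of 1991, only the lower order terms of these estimates have been improved. We show that none of the three leading constants is optimal. The crossing number is less than $5N^2/12$, and the genus and the unknotting number are less than $N^2/8$. The constant $1/8$ is best possible for both invariants.
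\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{stick number} $s(K)$ of a knot $K$ is the least number of edges of a polygon in $\R^3$ that represents it. A classical inequality of Negami \cite{Negami} compares it with the crossing number $c(K)$. A nontrivial knot made of $N$ sticks satisfies
\begin{equation}
\label{eq:Negami}
c(K)\le \frac{(N-1)(N-4)}{2}.
\end{equation}
To see this, one projects the polygon along one of its edges and allows every pair of non-adjacent edges of the image to cross. The question of how far Negami's estimates can be improved appears in Adams' book \cite{Adams}, see also \cite{HuhOh}. Calvo \cite{Calvo} lowered the right hand side of \eqref{eq:Negami} to $(N-3)(N-4)/2$, and this has remained the best general bound.

The best known examples have only half as many crossings. The torus knot $T_{p,p-1}$ can be built from $N=2p$ sticks \cite{ABGW,Jin} and has crossing number $N(N-4)/4$. Cantarella, Rechnitzer, Schumacher and Shonkwiler \cite{CRSS} express the gap by means of the constant
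\begin{equation}
\label{eq:alpha}
\alpha_*\coloneqq\liminf_{c(K)\to\infty}\frac{s(K)}{\sqrt{c(K)}},
\end{equation}
for which they record the bounds $\sqrt2\le\alpha_*\le2$. Negami's inequality is asymptotically sharp if and only if $\alpha_*=\sqrt2$.

We prove that it is not. The diagrams that we use are central projections from points which may lie in the middle of the polygon.

\begin{df}
Two disjoint segments in $\R^3$ \emph{cross as seen from} a point $x$ if some ray starting at $x$ meets both of them.
\end{df}

Our Main Theorem provides a point from which about one sixth of all pairs of edges do not cross.

\begin{thm}[Main Theorem]
\label{thm:Main}
Let $L$ be a polygonal link with $N\ge4$ edges, no four vertices of which are coplanar. Then some central projection of $L$ is a diagram with at most $\binom N2-\frac{(N-2)^2}{12}$ crossings. In particular, every knot or link made of $N$ sticks satisfies
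\[
c(L)<\frac{5}{12}N^2 .
\]
\end{thm}

\begin{coro}
\label{coro:alpha}
Every knot satisfies $s(K)>\sqrt{12\,c(K)/5}$. Hence
\[
\alpha_*\ge\sqrt{12/5}=1.549\ldots>\sqrt2 .
\]
\end{coro}

We do not determine the exact value of $\alpha_*$. For the Seifert genus $g(K)$, the unknotting number $u(K)$ and the smooth slice genus $g_4(K)$ we do find the optimal constant. Each of them is at most $c(K)/2$, so \eqref{eq:Negami} bounds them by $N^2/4$. We are not aware of an earlier bound with a smaller leading term.

\begin{thm}
\label{thm:genusIntro}
A knot $K$ made of $N\ge4$ sticks satisfies
\[
g(K)\le\frac{N(N-4)}{8}\qquad\text{and}\qquad u(K)<\frac{N(N-1)}{8}.
\]
\end{thm}

For the torus knot $T_{p,p-1}$ with $N=2p$ sticks, all three invariants are equal to $(N-2)(N-4)/8$. So these knots are asymptotically extremal.

\begin{coro}
\label{coro:asymptotics}
The largest genus, the largest slice genus and the largest unknotting number of a knot made of $N$ sticks are each equal to $N^2/8+O(N)$.
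\end{coro}

The same method shows that two polygons with $m$ and $n$ edges have linking number at most $mn/4$, which is again asymptotically sharp (Proposition \ref{prop:linking}). It also gives the optimal constant $1/4$ in place of $5/12$ for closures of positive braids with a full twist (Corollary \ref{coro:fulltwist}).

\subsection{Related work and the strategy of the proofs}

Calvo's bound already comes from a projection to a sphere, and spherical diagrams of stick knots are studied in \cite{ACHSST}. We do not construct the center of projection explicitly. Instead we assume that few pairs of edges fail to cross, whatever the center. We then choose, for every point of space and in a coherent way, a family of pairwise crossing edges. Such a family singles out a direction up to homotopy. These directions form a nowhere vanishing vector field on a large cube which points inwards along the boundary, and this contradicts Brouwer's theorem. Finding a good point by a topological contradiction of this kind follows the approach of Gromov \cite{Gromov} and Karasev \cite{Karasev} to heavily covered points.

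To choose the families we use the quadratic form that Motzkin and Straus \cite{MotzkinStraus} attach to a graph. We show that a critical point of this form with a small positive critical value has a large index. The resulting labelling statement, Proposition \ref{prop:labelling}, belongs to the circle of topological Hall theorems of Aharoni--Haxell \cite{AharoniHaxell} and Meshulam \cite{Meshulam}. Eigenvalues were used in that context by Aharoni, Berger and Meshulam \cite{ABM}. The version that we need assumes only a bound on the number of edges.

For Theorem \ref{thm:genusIntro} we span the knot by a singular disc and count the points in which the knot pierces it. This count goes back to Pannwitz \cite{Pannwitz}. It bounds the genus by a theorem of Gabai \cite{Gabai}, which Freedman and He \cite{FreedmanHe} used in a similar way to estimate asymptotic crossing numbers. Our discs are assembled from quadrants of the planes spanned by two consecutive edges, chosen at random. The idea of moving a polygon across different parts of such a plane occurs in Calvo's study of heptagons \cite{Calvo}. The large genus of the polygons $T_{p,p-1}$ was exploited by Hass and Lagarias \cite{HassLagarias}.

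\subsection{Outline}
Section \ref{section:sticks} collects what we need about stick knots and their invariants. Section \ref{section:form} treats the quadratic form of a graph and contains the labelling statement. The Main Theorem is proved in Section \ref{section:main}. The sharp bounds for the genus, the unknotting number and the linking number follow in Section \ref{section:sharp}, together with examples.

\section{Introduction to stick knots}
\label{section:sticks}

We refer to \cite{Adams} for the basic notions of knot theory. We write $S^3=\R^3\cup\{\infty\}$.

\subsection{Polygonal links}

A \emph{polygonal link} is a finite union of disjoint simple closed polygons in $\R^3$. A triangle is unknotted, so we always assume that the total number $N$ of edges is at least $4$.

\begin{df}
A polygonal link is \emph{generic} if no four of its vertices are coplanar.
\end{df}

A small perturbation of the vertices makes a polygonal link generic and does not change its type. In a generic link $L$, two disjoint edges span skew lines, and two adjacent edges are not collinear. In particular, the line spanned by an edge meets $L$ only in that edge.

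\begin{ex}
\label{ex:torus}
For $p\ge3$ the torus knot $T_{p,p-1}$ has stick number $2p$ \cite{ABGW,Jin} and crossing number $p(p-2)$ \cite{Murasugi}. By the theorem of Kronheimer and Mrowka \cite{KM},
\[
g(T_{p,p-1})=g_4(T_{p,p-1})=u(T_{p,p-1})=\frac{(p-1)(p-2)}{2}.
\]
\end{ex}

\subsection{Central projections}

The \emph{central projection} from $x\in\R^3$ is the map
\[
\pi_x\colon\R^3\setminus\{x\}\lra S^2,\qquad y\longmapsto\frac{y-x}{|y-x|}.
\]
If a segment $e$ does not contain $x$, then $\pi_x(e)$ is a point or an arc of a great circle, and it contains no pair of antipodal points.

\begin{df}
Let $L$ be a generic polygonal link. A point $x$ is a \emph{regular viewpoint} for $L$ if it lies on no plane through three vertices of $L$, and on no line that meets three pairwise disjoint edges of $L$.
\end{df}

The common transversals of three pairwise skew lines lie on a quadric. Hence almost every point is a regular viewpoint.

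\begin{lm}
\label{lm:diagram}
If $x$ is a regular viewpoint, then $\pi_x(L)$ is a diagram of $L$ on $S^2$. Its crossings correspond bijectively to the pairs of disjoint edges that cross as seen from $x$.
\end{lm}

\begin{proof}
Since $x$ lies on no plane through three vertices, the edges project injectively to arcs on pairwise different great circles, and no vertex projects to the image of an edge that does not contain it. Two such arcs meet in at most one point. For adjacent edges this is the image of the common vertex, and for disjoint edges it is a transverse interior point. Triple points are excluded by the second condition on $x$. Under the identification $\R^3\setminus\{x\}=S^2\times(0,\infty)$, the distance from $x$ tells us which strand is the upper one.
\end{proof}

\begin{ex}
Take finitely many lines from one ruling of the hyperboloid $x_1^2+x_2^2-x_3^2=1$. In a generic parallel projection any two of them cross. On the other hand, a ray from the origin meets the hyperboloid at most once, so no two of them cross as seen from the origin.
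\end{ex}

\subsection{Singular discs}

Gabai proved that the Thurston norm of a compact oriented $3$-manifold can be computed with singular surfaces. We need the following special case.

\begin{thm}[Gabai {\cite[Corollary 6.18]{Gabai}}]
\label{thm:Gabai}
Let $M$ be the exterior of a knot $K$ in $S^3$ and let $P$ be a compact connected oriented surface. If a continuous map $(P,\partial P)\lra(M,\partial M)$ sends the fundamental class to a generator of $H_2(M,\partial M)\cong\Z$, then $2g(K)-1\le\max\{0,-\chi(P)\}$.
\end{thm}

\begin{coro}
\label{coro:disc}
Let $D$ be a disc and let $f\colon D\lra S^3$ be a continuous map that sends $\partial D$ to $K$ with degree one. If $f^{-1}(K)$ consists of $\partial D$ and $r$ interior points, then $2g(K)\le r$.
\end{coro}

\begin{proof}
Let $U$ be a closed tubular neighborhood of $K$ and let $M$ be the closure of its complement. Remove from $D$ an open collar of $\partial D$ and small open discs around the $r$ points, all with closures mapped into $U$. What remains is a surface $P$ with $\chi(P)=1-r$, and $f$ maps $(P,\partial P)$ to $(S^3\setminus K,U\setminus K)$. The radial deformation retraction of this pair onto $(M,\partial M)$ gives a map $(P,\partial P)\lra(M,\partial M)$. Under the isomorphisms
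\[
H_2(M,\partial M)\cong H_2(S^3,U)\cong H_1(U)
\]
its class corresponds to $f_*[D]$ and then to $[K]$, so it is a generator. By Theorem \ref{thm:Gabai} we have $2g(K)-1\le\max\{0,r-1\}$. This gives the claim if $g(K)\ge1$, and otherwise there is nothing to prove.
\end{proof}

For the unknotting number we use a standard fact about embedded discs.

\begin{rmk}
\label{rmk:push}
Let $E\subset S^3$ be an embedded disc that meets a knot $K$ in an arc of $\partial E$ and in $r$ transverse interior points. Pushing this arc across $E$ replaces it by the complementary arc of $\partial E$. The result is obtained from $K$ by isotopies and at most $r$ crossing changes. All discs and knots to which we apply this are semialgebraic, so they can be triangulated simultaneously.
\end{rmk}

\section{The quadratic form of a graph}
\label{section:form}

All graphs are finite and simple. A set of vertices is \emph{independent} if it contains no edge.

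\subsection{The index of a critical point}

Let $G$ be a graph on a nonempty vertex set $V$, with adjacency matrix $A$. Motzkin and Straus \cite{MotzkinStraus} study the quadratic form $\nu^TA\nu$ on the simplex of probability vectors $\nu$. To avoid corners we substitute $\nu_i=z_i^2$.

\begin{df}
Let $S(V)$ be the unit sphere of $\R^V$. We define
\[
Q_G\colon S(V)\lra\R,\qquad Q_G(z)=\sum_{i,j\in V}A_{ij}z_i^2z_j^2 .
\]
\end{df}

The \emph{index} of a critical point is the largest dimension of a subspace on which the Hessian is negative definite. The critical point is allowed to be degenerate.

\begin{lm}
\label{lm:index}
A critical point of $Q_G$ with critical value $\kappa>0$ has index at least $1/(2\kappa)$.
\end{lm}

\begin{proof}
Let $z$ be the critical point. Restricting $Q_G$ to the unit sphere of the coordinate subspace given by the support of $z$ does not increase the index. So we may assume that all $z_i$ are nonzero, and after changing signs that they are positive. Near $z$, the map $z\mapsto\nu=(z_i^2)_i$ is a diffeomorphism onto an open subset of the hyperplane $\sum\nu_i=1$. The point $\nu$ is critical for $\nu^TA\nu$ on this hyperplane, so all coordinates of $A\nu$ are equal, and their common value is $\kappa$. The index is the negative index of inertia of $A$ on the subspace $\sum w_i=0$.

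Let $D=\operatorname{diag}(z_i)$ and $P=\kappa^{-1}DAD$. The matrix $P$ is symmetric, and it is conjugate to the stochastic matrix $\kappa^{-1}AD^2$. Hence its eigenvalues $\theta$ lie in $[-1,1]$. Since $A$ has zero diagonal and entries in $\{0,1\}$, we have
\[
\tr P=0\qquad\text{and}\qquad\tr P^2=\kappa^{-2}\sum_{i,j}A_{ij}\nu_i\nu_j=\kappa^{-1}.
\]
If $P$ has $m$ negative eigenvalues, counted with multiplicity, then
\[
\kappa^{-1}=\sum\theta^2\le\sum|\theta|=2\sum_{\theta<0}|\theta|\le2m .
\]
Let $y\ne0$ lie in the sum of the negative eigenspaces. Since $Pz=z$, the vector $y$ is orthogonal to $z$. So $w=Dy$ satisfies $\sum w_i=0$ and $w^TAw=\kappa\,y^TPy<0$. Thus the index is at least $m\ge1/(2\kappa)$.
\end{proof}

\begin{ex}
Let $G$ consist of $k$ disjoint edges. The point with all coordinates equal to $1/\sqrt{2k}$ is critical, with critical value $1/(2k)$ and index $k$. So Lemma \ref{lm:index} is sharp.
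\end{ex}

\begin{prop}
\label{prop:connected}
Let $0<a<b<1/6$ be regular values of $Q_G$, and put $X=\{Q_G\le a\}$ and $Y=\{Q_G\le b\}$. Then for $0\le j\le3$ every map $(D^j,\partial D^j)\lra(Y,X)$ is homotopic in $Y$, relative to $\partial D^j$, to a map into $X$.
\end{prop}

\begin{proof}
The set $W=Q_G^{-1}[a,b]$ is a compact manifold with boundary, possibly empty. By Lemma \ref{lm:index} all critical points of $Q_G$ in $W$ have index at least $4$. Approximate $Q_G$ in the $C^2$-topology by a Morse function on $W$ that agrees with $Q_G$ near $\partial W$ \cite[\S2]{Milnor}. Its critical points are close to the compact critical set of $Q_G$, and being negative definite on a $4$-dimensional subspace is an open condition. So for a close enough approximation they all have index at least $4$. By Morse theory \cite[\S3]{Milnor}, the space $Y$ is obtained from $X$, up to homotopy equivalence relative to $X$, by attaching cells of dimension at least $4$. The claim follows by cellular approximation.
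\end{proof}

\subsection{Labelling a complex by independent sets}

Let $T$ be a finite simplicial complex. Suppose that for every vertex $v$ of $T$ we are given a graph $G_v$ on $[N]=\{1,\ldots,N\}$ and a subset $V_v\subset[N]$. For a simplex $\sigma$ of $T$ we put
\begin{equation}
\label{eq:sigma}
G_\sigma\coloneqq\bigcap_{v}G_v\qquad\text{and}\qquad V_\sigma\coloneqq\bigcup_{v}V_v,
\end{equation}
where $v$ runs over the vertices of $\sigma$. So a pair is an edge of $G_\sigma$ if it is an edge of each of these graphs $G_v$.

\begin{prop}
\label{prop:labelling}
Let $\dim T\le3$ and $M\ge1$. Assume that every $V_v$ has at least $M$ elements and that every $G_v$ has fewer than $M^2/12$ edges. Then there are a subdivision $T'$ of $T$ and a labelling of the vertices of $T'$ by elements of $[N]$ with the following property. Whenever a simplex $\tau$ of $T'$ is contained in a simplex $\sigma$ of $T$, the set $\lambda(\tau)$ of labels of its vertices is contained in $V_\sigma$ and is independent in $G_\sigma$.
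\end{prop}

\begin{proof}
Let $Q_\sigma$ be the restriction of $Q_{G_\sigma}$ to $S(V_\sigma)\subset S([N])$. It is the function attached to the subgraph of $G_\sigma$ induced on $V_\sigma$. By Sard's theorem we can choose common regular values $0<a<b<1/6$ of all $Q_\sigma$ such that
\[
a<\frac1{2N^2}\qquad\text{and}\qquad b>\frac{2\,|E(G_v)|}{M^2}\quad\text{for all }v,
\]
where $E(G_v)$ is the set of edges of $G_v$. Put $X_\sigma=\{Q_\sigma\le a\}$ and $Y_\sigma=\{Q_\sigma\le b\}$. If $\rho$ is a face of $\sigma$, then $V_\rho\subset V_\sigma$ and $G_\rho\supset G_\sigma$. Therefore $X_\rho\subset X_\sigma$ and $Y_\rho\subset Y_\sigma$.

Let $\mu_v\in\R^N$ be the uniform probability vector on $V_v$. Extend $v\mapsto\mu_v$ linearly over the simplices of $T$ and take coordinatewise square roots. This gives a continuous map $z^0\colon|T|\lra S([N])$. On $\sigma$ it takes values in $S(V_\sigma)$, and the squares of its coordinates are at most $1/M$. Hence $Q_\sigma\circ z^0\le2|E(G_\sigma)|/M^2<b$ on $\sigma$, so $z^0(\sigma)\subset Y_\sigma$.

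Next we construct a homotopy $H\colon|T|\times[0,1]\lra S([N])$, starting at $z^0$, such that
\[
H(\sigma\times[0,1])\subset Y_\sigma\qquad\text{and}\qquad H(\sigma\times\{1\})\subset X_\sigma
\]
for all $\sigma$. Let $\sigma$ be a $j$-simplex and assume that $H$ is defined over its proper faces. Then $H$ is defined on the $j$-disc $(\sigma\times\{0\})\cup(\partial\sigma\times[0,1])$. It maps this disc into $Y_\sigma$ and its boundary $\partial\sigma\times\{1\}$ into $X_\sigma$. Since $j\le3$, Proposition \ref{prop:connected} provides the extension over $\sigma\times[0,1]$.

Put $z=H(\cdot,1)$. Choose $T'$ so fine that every function $z_i^2$ varies by at most $1/(2N)$ on each of its simplices. Label a vertex $w$ of $T'$ by an index $i$ with $z_i(w)^2\ge1/N$. Let $\tau\subset\sigma$. As $z(\tau)\subset S(V_\sigma)$, all labels of $\tau$ lie in $V_\sigma$. For each of them we have $z_i^2\ge1/(2N)$ on $\tau$. If two labels formed an edge of $G_\sigma$, we would get $Q_\sigma\circ z\ge2/(2N)^2>a$ on $\tau$. This is impossible because $z(\tau)\subset X_\sigma$.
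\end{proof}

\section{Central projections with few crossings}
\label{section:main}

In this section we apply Proposition \ref{prop:labelling} to the graphs of non-crossing pairs of edges.

\subsection{Notation and conventions}

Let $L$ be a generic polygonal link with edges $e_1,\ldots,e_N$. After scaling we may assume that $L\subset[-1,1]^3$. For $x\notin e_i$ we write
\[
h_i(x)\coloneqq\pi_x(e_i)\subset S^2 .
\]
Distances on $S^2$ are measured in $\R^3$, and $-W$ denotes the image of $W\subset S^2$ under the antipodal map.

For a regular viewpoint $x$, let $G_x$ be the graph on $[N]$ in which $i\ne j$ are joined unless $e_i$ and $e_j$ are disjoint and cross as seen from $x$. By Lemma \ref{lm:diagram}, the diagram $\pi_x(L)$ has
\begin{equation}
\label{eq:count}
\binom N2-|E(G_x)|
\end{equation}
crossings.

\subsection{Families of pairwise crossing edges}

A family of pairwise crossing edges projects to a connected subset of $S^2$. The first lemma shows that this subset misses its antipodal image. The second one encloses a set of this kind in a canonical disc.

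\begin{lm}
\label{lm:antipodal}
Let $e_i$ and $e_j$ be equal or disjoint, and let $x\notin e_i\cup e_j$. If $h_i(x)$ meets $h_j(x)$, then it does not meet $-h_j(x)$.
\end{lm}

\begin{proof}
Neither $h_i(x)$ nor $h_j(x)$ contains a pair of antipodal points. This settles the case $i=j$. Let $i\neq j$, and suppose that $u\in h_i(x)\cap h_j(x)$ and $w\in h_i(x)\cap(-h_j(x))$. By the same observation $w\ne\pm u$. Then each of $e_i$ and $e_j$ has two points in the plane $x+\R u+\R w$. This is impossible, since they span skew lines.
\end{proof}

\begin{df}
A subset $O\subset S^2$ is \emph{one-sided} if it is nonempty, open, connected and disjoint from $-O$. In this case $-O$ lies in a single connected component $Z(O)$ of $S^2\setminus O$. We call $\widehat O\coloneqq S^2\setminus Z(O)$ the \emph{filling} of $O$.
\end{df}

\begin{lm}
\label{lm:filling}
Let $O$ and $O'$ be one-sided.
\begin{enumerate}
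\item The filling $\widehat O$ is contractible.
\item If $O\subset O'$, then $\widehat O\subset\widehat{O'}$.
\item If $O$ is contained in an open hemisphere, then $\widehat O$ is contained in the same hemisphere.
\end{enumerate}
\end{lm}

\begin{proof}
The set $Z(O)$ is closed, so $\widehat O$ is open. It is the union of $O$ and of some components of $S^2\setminus O$. Each of these components has a nonempty boundary, which lies in the closure of $O$. Hence $\widehat O$ is connected. A nonempty connected open subset of $S^2$ with nonempty connected complement is homeomorphic to an open disc. This proves (1).

If $O\subset O'$, then $Z(O')$ is a connected subset of $S^2\setminus O$ that contains $-O$. So $Z(O')\subset Z(O)$, which is (2). Finally, (3) follows from (2), because an open hemisphere is one-sided and equal to its filling.
\end{proof}

\subsection{A viewpoint with few crossings}

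\begin{thm}[Main Theorem]
\label{thm:viewpoint}
There is a regular viewpoint $x$ for $L$ such that $G_x$ has at least $(N-2)^2/12$ edges. Consequently,
\[
c(L)\le\binom N2-\frac{(N-2)^2}{12}=\frac{5N^2-2N-4}{12}.
\]
\end{thm}

\begin{rmk}
Calvo's bound $(N-3)(N-4)/2$ exceeds this one by $(N-2)(N-38)/12$. So Theorem \ref{thm:viewpoint} is the stronger estimate for all $N\ge39$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:viewpoint}]
The second assertion follows from the first one and \eqref{eq:count}. Assume that $G_x$ has fewer than $(N-2)^2/12$ edges for every regular viewpoint $x$.

\emph{Step 1: three constants.} No three edges of $L$ have a common point. By compactness there is $\delta>0$ such that every point of $\R^3$ is at distance at most $2\delta$ from at most two edges.

Let $e_i$ and $e_j$ be equal or disjoint. Consider the points $x\in[-4,4]^3$ that are at distance at least $\delta$ from both edges and satisfy $h_i(x)\cap h_j(x)\ne\emptyset$. They form a compact set. On this set the function $\dist(h_i(x),-h_j(x))$ is continuous, and it is positive by Lemma \ref{lm:antipodal}. So there is $0<\eta<1/9$ such that
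\begin{equation}
\label{eq:eta}
\dist\bigl(h_i(x),-h_j(x)\bigr)\ge4\eta
\end{equation}
for all such $i$, $j$ and $x$.

By uniform continuity there is $0<\epsilon<\delta$ with the following property. If $x,x'\in[-4,4]^3$ are at distance at least $\delta$ from an edge $e_i$ and $|x-x'|\le\epsilon$, then
\begin{equation}
\label{eq:epsilon}
|\pi_x(y)-\pi_{x'}(y)|\le\eta\qquad\text{for all }y\in e_i .
\end{equation}

\emph{Step 2: the labelling.} Triangulate the cube $[-3,3]^3$ by simplices of diameter at most $\epsilon$. Translate it by a vector in $[-1,1]^3$ for which all vertices become regular viewpoints. Almost every vector has this property. We obtain a triangulation $T$ of a cube $B$ with $[-2,2]^3\subset B\subset[-4,4]^3$. For a vertex $v$ of $T$ put
\[
V_v\coloneqq\{i\in[N]\mid\dist(v,e_i)>2\delta\}.
\]
By the choice of $\delta$ we have $|V_v|\ge N-2$. Thus Proposition \ref{prop:labelling} applies to the graphs $G_v$ with $M=N-2$. Let $T'$ and $\lambda$ be the resulting subdivision and labelling.

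For a simplex $\tau$ of $T'$, let $\sigma(\tau)$ be the smallest simplex of $T$ that contains it. By \eqref{eq:sigma} and since $\epsilon<\delta$, the labelling has the following two properties.
\begin{enumerate}
\item[(a)] If $i\in\lambda(\tau)$, then every point of $\sigma(\tau)$ is at distance more than $\delta$ from $e_i$.
\item[(b)] If $i,j\in\lambda(\tau)$ are different, then $e_i$ and $e_j$ are disjoint and cross as seen from some vertex of $\sigma(\tau)$.
\end{enumerate}

\emph{Step 3: a vector field.} For a simplex $\tau$ of $T'$ put
\[
W_\tau\coloneqq\bigcup_{i\in\lambda(\tau)}\ \bigcup_{x\in\sigma(\tau)}h_i(x),
\]
and let $O_\tau$ be the open $\eta$-neighborhood of $W_\tau$ in $S^2$. We claim that $O_\tau$ is one-sided.

For fixed $i$, the inner union is a continuous image of $\sigma(\tau)\times e_i$ by (a), so it is connected. Any two of these sets meet by (b). Hence $W_\tau$ is connected, and so is $O_\tau$. Suppose that $O_\tau$ meets $-O_\tau$. Then there are $i,j\in\lambda(\tau)$ and $x,x'\in\sigma(\tau)$ with $\dist(h_i(x),-h_j(x'))<2\eta$. Choose a vertex $v$ of $\sigma(\tau)$ with $h_i(v)\cap h_j(v)\neq\emptyset$. It exists by (b) if $i\ne j$, and any vertex will do if $i=j$. By (a) and \eqref{eq:epsilon} we get $\dist(h_i(v),-h_j(v))<4\eta$, which contradicts \eqref{eq:eta}. This proves the claim.

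If $\rho$ is a face of $\tau$, then $\lambda(\rho)\subset\lambda(\tau)$ and $\sigma(\rho)\subset\sigma(\tau)$. So $O_\rho\subset O_\tau$, and $\widehat{O_\rho}\subset\widehat{O_\tau}$ by Lemma \ref{lm:filling}. Since the fillings are contractible, induction over the skeleta of $T'$ gives a continuous map
\[
F\colon B\lra S^2\qquad\text{with}\qquad F(\tau)\subset\widehat{O_\tau}\quad\text{for all }\tau .
\]

\emph{Step 4: the boundary of the cube.} Let $\Phi$ be a facet of $B$ with inner unit normal $n_\Phi$. For $x\in\Phi$ and $y\in L$ we have $\langle y-x,n_\Phi\rangle\ge1$ and $|y-x|\le5\sqrt3<9$. Hence $\langle\pi_x(y),n_\Phi\rangle>1/9>\eta$. If $\tau\subset\Phi$, then also $\sigma(\tau)\subset\Phi$, and so $O_\tau$ lies in the open hemisphere centered at $n_\Phi$. By Lemma \ref{lm:filling} the same holds for its filling. Therefore
\begin{equation}
\label{eq:inward}
\langle F(x),n_\Phi\rangle>0\qquad\text{for all }x\in\Phi .
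\end{equation}

Let $\operatorname{pr}\colon\R^3\lra B$ be the nearest point projection. By Brouwer's theorem the map $x\mapsto\operatorname{pr}(x+F(x))$ has a fixed point $x\in B$. At this point $F(x)$ lies in the outer normal cone of $B$. That is, $F(x)=-\sum t_\Phi n_\Phi$ with $t_\Phi\ge0$, where the possibly empty sum runs over the facets that contain $x$. By \eqref{eq:inward},
\[
1=\langle F(x),F(x)\rangle=-\sum t_\Phi\langle F(x),n_\Phi\rangle\le0 .
\]
This contradiction completes the proof.
\end{proof}

Theorem \ref{thm:Main} and Corollary \ref{coro:alpha} follow, since every polygonal link can be made generic.

\section{Sharp bounds for the genus, the unknotting number and the linking number}
\label{section:sharp}

\subsection{Quadrants at the vertices}

Let $K$ be a generic polygonal knot with vertices $v_1,\ldots,v_N$ in cyclic order. Indices are taken modulo $N$. We write $e_i=[v_i,v_{i+1}]$ and $d_i=v_{i+1}-v_i$. Let $\ell_i$ be the line spanned by $e_i$, and let $\Pi_i$ be the plane through $v_{i-1}$, $v_i$ and $v_{i+1}$. The lines $\ell_{i-1}$ and $\ell_i$ divide $\Pi_i$ into four quadrants.

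\begin{df}
For a vector of signs $\varepsilon\in\{\pm1\}^N$ we define the quadrant
\[
S_i\coloneqq v_i+\R_{\ge0}\,\varepsilon_{i-1}d_{i-1}+\R_{\ge0}\,\varepsilon_id_i\subset\Pi_i
\]
and the ray
\[
R_i\coloneqq\begin{cases}
v_{i+1}+\R_{\ge0}\,d_i&\text{if }\varepsilon_i=+1,\\
v_i-\R_{\ge0}\,d_i&\text{if }\varepsilon_i=-1.
\end{cases}
\]
Further, $a_i$ denotes the union of the point $v_i$, of the edge $e_{i-1}$ if $\varepsilon_{i-1}=-1$, and of the edge $e_i$ if $\varepsilon_i=+1$.
\end{df}

The ray $R_i$ prolongs $e_i$ in one of the two directions, and it meets $K$ only in its endpoint. The set $a_i$ is an arc of $K$, possibly reduced to a point, that leads from the endpoint of $R_{i-1}$ to the endpoint of $R_i$. Every edge belongs to exactly one $a_i$, so the concatenation of $a_1,\ldots,a_N$ runs once through $K$.

We write $S_i^\circ$ for the relative interior of $S_i$, and we use a bar for closures in $S^3$. Then $\overline S_i$ is an embedded disc with boundary
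\begin{equation}
\label{eq:boundary}
\partial\overline S_i=\overline R_{i-1}\cup a_i\cup\overline R_i .
\end{equation}

\begin{lm}
\label{lm:singulardisc}
For every $\varepsilon$ there is a continuous map $f\colon D\lra S^3$ from a disc, divided by $N$ radii into sectors $D_1,\ldots,D_N$, with the following properties. It sends $\partial D$ to $K$ with degree one, the radii homeomorphically onto the arcs $\overline R_i$, and the interior of $D_i$ homeomorphically onto $S_i^\circ$.
\end{lm}

\begin{proof}
Map the radius between $D_i$ and $D_{i+1}$ homeomorphically onto $\overline R_i$, sending the center of $D$ to $\infty$. Map the arc $D_i\cap\partial D$ onto $a_i$, homeomorphically if $a_i$ is not a point. By \eqref{eq:boundary} this defines a homeomorphism from $\partial D_i$ to $\partial\overline S_i$, after collapsing the arc $D_i\cap\partial D$ in case $a_i$ is a point. Extend it to a homeomorphism of discs.
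\end{proof}

We choose the signs independently and uniformly at random. Then $S_i$ is equally likely to be any of the four quadrants. So for every finite set $Z\subset\Pi_i$ that does not depend on the signs, the expectation of $|Z\cap S_i^\circ|$ satisfies
\begin{equation}
\label{eq:quarter}
\mathbb E\,|Z\cap S_i^\circ|\le\frac{|Z|}{4}.
\end{equation}

\subsection{The genus}

\begin{thm}
\label{thm:genus}
A knot $K$ made of $N\ge4$ sticks satisfies $g(K)\le N(N-4)/8$.
\end{thm}

\begin{proof}
We may assume that $K$ is generic. The edges $e_{i-1}$ and $e_i$ lie in $\ell_{i-1}\cup\ell_i$. The edges $e_{i-2}$ and $e_{i+1}$ meet $\Pi_i$ only in $v_{i-1}$ and $v_{i+1}$, respectively. Each of the other $N-4$ edges meets $\Pi_i$ at most once, and transversally. Hence
\begin{equation}
\label{eq:N-4}
\bigl|(K\cap\Pi_i)\setminus(\ell_{i-1}\cup\ell_i)\bigr|\le N-4 .
\end{equation}
By \eqref{eq:quarter} there is a choice of signs for which
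\[
r\coloneqq\sum_{i=1}^N|K\cap S_i^\circ|\le\frac{N(N-4)}{4}.
\]
For the map $f$ of Lemma \ref{lm:singulardisc}, the set $f^{-1}(K)$ consists of $\partial D$ and $r$ interior points. Corollary \ref{coro:disc} gives $2g(K)\le r$.
\end{proof}

\begin{coro}
\label{coro:stickgenus}
Every nontrivial knot satisfies $s(K)\ge2+2\sqrt{2g(K)+1}$.
\end{coro}

\begin{ex}
For $T_{p,p-1}$ we have $2g+1=p^2-3p+3>(p-3/2)^2$. So Corollary \ref{coro:stickgenus} gives $s(T_{p,p-1})\ge2p$, which is the exact value. The following table compares the bound on the genus obtained from Calvo's inequality and $2g\le c-1$, the bound of Theorem \ref{thm:genus}, and the genus of $T_{p,p-1}$ for $N=2p$.
\[
\begin{array}{l|ccccc}
N&8&10&12&20&100\\
\hline
\text{from Calvo's inequality}&4&10&17&67&2327\\
\text{Theorem \ref{thm:genus}}&4&7&12&40&1200\\
\text{torus knot}&3&6&10&36&1176
\end{array}
\]
\end{ex}

\subsection{The unknotting number}

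Here we push the knot across the quadrants one after the other. A quadrant can then only be pierced by the part of the knot that has not been moved yet, and by one fixed ray.

\begin{thm}
\label{thm:unknotting}
A knot $K$ made of $N\ge4$ sticks satisfies $u(K)\le(N^2-N-10)/8$.
\end{thm}

\begin{proof}
We may assume that $K$ is generic. Fix $\varepsilon_N=-1$ and choose the other signs at random. Then the ray $R_N=v_N-\R_{\ge0}\,d_N$ is fixed, and $e_N\subset a_1$. Put $K_0=K$ and
\[
K_m\coloneqq\overline R_m\cup a_{m+1}\cup\ldots\cup a_N\cup\overline R_N\qquad\text{for }1\le m\le N-2 .
\]
The rays $R_m$ and $R_N$ are disjoint. Indeed, for $m\ge2$ they lie on skew lines, and $\ell_1\cap\ell_N$ is the point $v_1\notin R_N$. Hence $K_m$ is a knot in $S^3$.

By \eqref{eq:boundary}, the knot $K_{m-1}$ meets $\partial\overline S_m$ in an arc, namely in $a_1$ if $m=1$ and in $\overline R_{m-1}\cup a_m$ if $m\ge2$. Replacing this arc by the complementary one gives $K_m$. We now count the points of $K_{m-1}\cap S_m^\circ$.

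For $m=1$ the quadrant is chosen among two. By \eqref{eq:N-4} the expected number of points is at most $(N-4)/2$, and all of them are transverse. Let $2\le m\le N-2$. Apart from $\infty$, the knot $K_{m-1}$ is contained in the union of $R_{m-1}$, $R_N$ and $e_{m-1},\ldots,e_{N-1}$. None of $R_{m-1}$, $e_{m-1}$, $e_m$ and $e_{m+1}$ meets $S_m^\circ$. So the points in question belong to
\[
Z_m\coloneqq\Pi_m\cap(e_{m+2}\cup\ldots\cup e_{N-1}\cup R_N).
\]
This set does not depend on the random signs. None of the vertices $v_{m+2},\ldots,v_N$ lies in $\Pi_m$. Therefore $Z_m$ consists of at most $N-m-1$ points, and all of them are transverse.

By \eqref{eq:quarter} and Remark \ref{rmk:push}, there is a choice of signs for which $K_{N-2}$ is obtained from $K$ by at most
\[
\frac{N-4}{2}+\frac14\sum_{m=2}^{N-2}(N-m-1)=\frac{N-4}{2}+\frac{(N-2)(N-3)}{8}=\frac{N^2-N-10}{8}
\]
crossing changes.

Finally, $K_{N-2}\setminus\{\infty\}$ consists of three straight pieces: a ray on $\ell_{N-2}$ with endpoint $v_{N-1}$, the edge $e_{N-1}$, and the ray $R_N$. Their directions are linearly independent. So some linear function is strictly monotone along this curve, and $K_{N-2}$ is unknotted.
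\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genusIntro} and Corollary \ref{coro:asymptotics}]
Theorem \ref{thm:genusIntro} combines Theorems \ref{thm:genus} and \ref{thm:unknotting}. Together with $g_4\le g$ it gives the upper bounds in the corollary. The lower bounds come from Example \ref{ex:torus} with $p=\lfloor N/2\rfloor$, after subdividing one edge if $N$ is odd.
\end{proof}

\subsection{The linking number}

Counting crossings in a projection shows that polygons with $m$ and $n$ edges have linking number at most $mn/2$. The quadrants save a factor of two here as well.

\begin{prop}
\label{prop:linking}
Two disjoint oriented polygonal knots $K$ and $K'$ with $m$ and $n$ edges satisfy $|\lk(K,K')|\le mn/4$.
\end{prop}

\begin{proof}
We may assume that $K\cup K'$ is generic. Form the quadrants $S_1,\ldots,S_m$ of $K$; the construction and Lemma \ref{lm:singulardisc} make sense for $m=3$ too. The polygon $K'$ misses all lines $\ell_i$, and it meets every plane $\Pi_i$ transversally in at most $n$ points. The linking number is the algebraic intersection number of $K'$ with the singular disc of Lemma \ref{lm:singulardisc}. So $|\lk(K,K')|\le\sum_i|K'\cap S_i^\circ|$ for every choice of signs. By \eqref{eq:quarter} the expectation of the right hand side is at most $mn/4$.
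\end{proof}

\begin{ex}
Let $m=2a+1$ and $n=2b+1$. Let $K$ be the star polygon inscribed in the unit circle of the plane $x_3=0$ whose $j$th vertex has argument $2\pi aj/m$. It winds $a$ times around the origin. Put $p_j=(4j,0,-1)$ and $q_j=(-4j,0,1)$, and let $K'$ be the closed polygon with vertices $p_0,q_0,p_1,q_1,\ldots,q_{b-1},p_b$. It passes through the plane $x_3=0$ upwards $b$ times at the origin, and downwards $b$ times at $(2,0,0)$. So the two curves are disjoint and have linking number $\pm ab$. A small perturbation makes both of them simple. Hence the constant $1/4$ in Proposition \ref{prop:linking} is optimal.
\end{ex}

\subsection{Positive braids with a full twist}

For knots whose crossing number is close to twice the genus, Theorem \ref{thm:genus} is stronger than the Main Theorem. The following class contains all torus knots.

\begin{coro}
\label{coro:fulltwist}
Let $K$ be the closure of a positive braid that contains a full twist. If $K$ is a knot made of $N\ge4$ sticks, then $c(K)<N(N-2)/4$.
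\end{coro}

\begin{proof}
Let the braid have $b$ strands and $l$ crossings, so that $l\ge b(b-1)$. For a positive braid, Seifert's algorithm gives a fiber surface \cite{Stallings}, which has minimal genus. Thus $2g(K)=l-b+1\ge(b-1)^2$. By Theorem \ref{thm:genus},
\[
c(K)\le l\le2g(K)+\sqrt{2g(K)}<\frac{N(N-4)}{4}+\frac N2=\frac{N(N-2)}{4}.\qedhere
\]
\end{proof}

By Example \ref{ex:torus}, the constant $1/4$ is optimal for this class. For arbitrary knots our results leave the range $\sqrt{12/5}\le\alpha_*\le2$ for the constant \eqref{eq:alpha}.

\begin{question}
Is $\alpha_*=2$? That is, does every knot made of $N$ sticks have crossing number at most $(1/4+o(1))N^2$?
\end{question}

Theorem \ref{thm:genusIntro} shows that a negative answer cannot be certified by the inequalities $c\ge2g$ and $c\ge2u$.

\end{document}
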